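\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\def\cC{\mathscr{C}}
\def\cO{\mathscr{O}}
\def\BC{\mathbb{C}}
\def\BP{\mathbb{P}}
\def\BQ{\mathbb{Q}}
\def\BZ{\mathbb{Z}}
\def\sD{\mathsf{D}}
\def\Df{\sD^{\operatorname{f}}}
\def\eps{\varepsilon}
\def\dv{\operatorname{div}}
\def\Ext{\operatorname{Ext}}
\def\gr{\operatorname{gr}}
\def\H{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\opp{\operatorname{op}}
\def\RHom{\operatorname{RHom}}
\def\wt{\operatorname{wt}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Notation}[Lemma]{Notation}

\begin{document}

\setlength{\parindent}{0pt}
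\setlength{\parskip}{7pt}

\title[Regular cochain DG algebras]{Regular cochain DG algebras with
non-noetherian cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

Artin--Schelter regular algebras of polynomial growth are conjectured
to be noetherian.  We show that the corresponding statement for
connected cochain DG algebras is false.

The first counterexample comes from a local Frobenius algebra of
dimension $32$ whose Ext algebra grows quadratically but is not
finitely generated.  Starting from it, we realize the kernel of any
derivation of degree $-1$ on a graded polynomial ring as a quotient of
the cohomology of a regular DG algebra.

This leads to a regular DG algebra whose cohomology has polynomial
growth and a transcendental Hilbert series.

\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

J\o rgensen's duality theory for connected cochain DG algebras
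\cite{J} rests on hypotheses of two kinds.  Homological conditions on
the module $k$ produce a dualizing DG module.  Ring theoretical
conditions, above all that $\H(A)$ is noetherian, then give a duality
for DG modules with finitely generated cohomology.  This paper is about
whether the first kind of hypothesis, together with a bound on growth,
forces the second.

\begin{Setup}
\label{set:k}
We fix a field $k$ of characteristic $0$ containing an element $i$ with
$i^2 = -1$.  All DG algebras are connected cochain DG algebras over
$k$, so $A^{<0} = 0$ and $A^0 = k$.  The DG bimodule $A/A^{\geq 1}$ is
identified with $k$.
\end{Setup}

\begin{Definition}
\label{def:regular}
A DG algebra $A$ is {\em regular} if $k$ is compact in both $\sD(A)$
and $\sD(A^{\opp})$, and both $\RHom_A(k,A)$ and
$\RHom_{A^{\opp}}(k,A)$ have one-dimensional total cohomology.
\end{Definition}

A regular DG algebra meets all the homological requirements of
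\cite[setup 3.1]{J}.  If the differential is zero, then regularity
amounts to finite global dimension and the Gorenstein condition of
Artin and Schelter \cite{AS}.  In that case Artin, Tate, and Van den
Bergh conjectured that polynomial growth implies the noetherian
property, see \cite[p.\ 338]{ATV} and the survey \cite{Rogalski}.

Two theorems suggest that the same should hold for $\H(A)$ when there
is a differential.  By Gulliksen \cite{Gulliksen}, a commutative local
ring whose Ext algebra has polynomial growth is a complete
intersection, so the Ext algebra is noetherian.  By F\'elix, Halperin,
and Thomas \cite{FHT}, the loop space homology of a finite simply
connected complex is noetherian if it has polynomial growth.  In both
cases the Hilbert series is rational.

Our first result shows that the DG form of the conjecture is
nevertheless false, see Theorem \ref{thm:A}.

\smallskip
\noindent
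{\bf Theorem A. }
{\em
Write $\eps = yx - xy$.  The algebra
\[
  E = k\langle x,y \rangle / (\, x^4,\; y^4,\; \eps x - i x \eps,\;
      \eps y - i y \eps \,)
\]
is local and Frobenius of dimension $32$.  Its cochain DG algebra $T$
is regular and Koszul, and $\H(T) = \Ext_E^*(k,k)$ has Hilbert series
\[
  \frac{1}{(1-t)^2(1-t^2)}.
\]
However, $\H(T)$ is neither left nor right noetherian, and it is not a
finitely generated algebra.
}
\smallskip

In Theorem A the failure is caused by an ideal of square zero.  The
next result, Theorem \ref{thm:B}, shows that dividing by nilpotent
ideals is no remedy in general, since counterexamples to Hilbert's
fourteenth problem can be placed in the cohomology.

\smallskip
\noindent
{\bf Theorem B. }
{\em
Let $R$ be a polynomial ring in finitely many variables of positive
degree, and let $K$ be the kernel of a derivation of $R$ of degree
$-1$.  There is a regular DG algebra $A$ such that $K$ is a quotient
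algebra of $\H(A)$, and the Hilbert series satisfy
\[
  h_{\H(A)} = \frac{1+t}{(1-t^2)^2}\,( h_K + t\,h_R ).
\]
}
\smallskip

A regular algebra with zero differential has a rational Hilbert series,
whether it is noetherian or not.  Even this is lost in the DG case, by
Theorem \ref{thm:C}.

\smallskip
\noindent
{\bf Theorem C. }
{\em
Over $\BC$ there is a regular DG algebra $B$ such that $\H(B)$ has
polynomial growth and the Hilbert series of $\H(B)$ has the unit circle
as a natural boundary.
}
\smallskip

All the examples have non-zero differential.  The original conjecture
of \cite{ATV}, which is the case of zero differential, is not settled
here; see Remark \ref{rmk:limits}.

The mechanism behind Theorem A is familiar from rational homotopy
theory.  If $z$ is an even generator of a Sullivan algebra and $dz = f$,
then $d(z^n) = nfz^{n-1}$, and the cohomology can fail to be
noetherian; compare \cite{GHS}.  But $f$ is then odd, and $k$ is not
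compact over a minimal Sullivan algebra with an odd generator.  The new
point is that a product of two classes, each commuting with $z$ up to a
fourth root of unity, can take the role of $f$ inside a regular DG
algebra.

Section \ref{sec:regular} gives two ways of producing regular DG
algebras.  Section \ref{sec:E} introduces $E$ and an operator on its
cochains.  Theorems A, B, and C are proved in Sections
\ref{sec:cohomology}, \ref{sec:derivations}, and \ref{sec:series}, and
Section \ref{sec:examples} contains examples.

There is earlier work on several sides of the problem.  The link
between regularity and Frobenius algebras is developed in \cite{HW} and
\cite{LPWZ}.  Regular algebras of exponential growth which are not
noetherian appear in \cite{Zhang}.  Kirkman, Kuzmanovich, and Zhang
\cite{KKZ} compare growth and noetherian conditions on Ext algebras.
The two already differ for $k\langle x,y \rangle/(x^2,xy,y^2)$, but
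that algebra is not Frobenius.  The irrational Poincar\'e series of
Anick \cite{Anick} have exponential growth.  The proof of Theorem C
borrows two ideas: section rings of divisors arise as rings of
invariants (\cite{Rees}, \cite{Winkelmann}), and K3 surfaces with
irrational ample cone give irrational asymptotics (\cite{Cutkosky}).

\begin{Notation}
\label{not:blanket}
Differentials are denoted by $d$ and cohomological degree by $|\cdot|$.
The derived category of DG left-$A$-modules is $\sD(A)$, with
suspension $\Sigma$, and $(-)^{\vee} = \Hom_k(-,k)$.  Following
\cite{HW}, a DG algebra is Koszul if $k$ has a semi-free resolution
with basis in degree $0$.

The Hilbert series of a graded vector space $V$ is $h_V = \sum_n
(\dim_k V^n)t^n$.  We say that $V$ has polynomial growth if $\dim_k
V^n$ is bounded by a polynomial in $n$.

Polynomial rings and their derivations are meant in the ordinary sense,
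without Koszul signs.
\end{Notation}

\section{Two sources of regular DG algebras}
\label{sec:regular}

Regularity is invariant under quasi-isomorphisms of DG algebras.  This
will be used together with the two lemmas of this section.

\begin{Definition}
\label{def:cochains}
Let $\Lambda = k \oplus \Lambda_+$ be a finite dimensional local
algebra with maximal ideal $\Lambda_+$.  Its cochain DG algebra
$\cC(\Lambda)$ is the tensor algebra on $\Lambda_+^{\vee}$, placed in
degree $1$.  Thus $\cC(\Lambda)^n = \Hom_k(\Lambda_+^{\otimes n},k)$,
and the differential is
\[
  (d\varphi)(e_1,\ldots,e_{n+1})
  = \sum_{j=1}^n (-1)^j \varphi(e_1,\ldots,e_je_{j+1},\ldots,e_{n+1}).
\]
The cohomology of $\cC(\Lambda)$ is $\Ext^*_{\Lambda}(k,k)$.
\end{Definition}

The first lemma is known, compare \cite{HW}.

\begin{Lemma}
\label{lem:Frobenius}
If $\Lambda$ is Frobenius, then $\cC = \cC(\Lambda)$ is regular and
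Koszul.
\end{Lemma}

\begin{proof}
Let $M$ be a finite dimensional right-$\Lambda$-module.  The normalized
bar complex which computes $\Ext^*_{\Lambda^{\opp}}(k,M)$ is a DG
left-$\cC$-module with underlying graded module $\cC \otimes_k M$.  A
composition series of $M$ shows that it is semi-free on a finite basis
in degree $0$.  The cup product identifies $\Hom_{\cC}(\cC \otimes_k
M,\cC)$ with the bar complex $M^{\vee} \otimes_k \cC$ which computes
$\Ext^*_{\Lambda}(k,M^{\vee})$.

Take $M = \Lambda$.  Both $M$ and $M^{\vee}$ are injective with
one-dimensional socle, so both complexes have cohomology $k$ in degree
$0$.  The first is therefore a finite semi-free resolution of $k$, and
the second is $\RHom_{\cC}(k,\cC)$.  The other side is symmetric.
\end{proof}

\begin{Lemma}
\label{lem:Ore}
Let $B \subseteq B'$ be DG algebras.  Suppose that $B'$ is a free
graded left-$B$-module on the powers $1,u,u^2,\ldots$ of an element $u$
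of positive degree, that $du \in B$, and that $ub = \alpha(b)u$ for $b
\in B$, where $\alpha$ is an automorphism of the graded algebra $B$.
If $B$ is regular, then so is $B'$.
\end{Lemma}

\begin{proof}
The hypotheses are left-right symmetric, so we only treat left-modules.
Filter $B'$ by the DG $B$-bimodules $B'_n = \bigoplus_{m \leq n} Bu^m$.
Each $G_n = B'_n/B'_{n-1}$ is free on either side on the cycle $u^n$,
and multiplication gives $G_1 \otimes_B G_n \cong G_{n+1}$.  The
functor $G_1 \otimes_B -$ is a suspension combined with a twist by an
automorphism, so it is bijective on Hom complexes.

Let $P \rightarrow k$ be a semi-free resolution over $B$ and write $P'
= \Sigma^{-|u|}P$.  Then $B' \otimes_B P$ is a semi-free resolution
over $B'$ of $B' \otimes_B k = k[u]$.  On $k[u]$, both $d$ and $B^{\geq
1}$ act as zero.  So $u$ spans a copy of $\Sigma^{-|u|}k$ in the DG
$B$-module $B'_1 \otimes_B k$, and its inclusion lifts to
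\[
  \psi : P' \rightarrow B'_1 \otimes_B P.
\]
The composite $\overline{\psi} : P' \rightarrow G_1 \otimes_B P$ is a
quasi-isomorphism of semi-free DG modules, hence a homotopy
equivalence.

The $B'$-linear extension $B' \otimes_B P' \rightarrow B' \otimes_B P$
of $\psi$ represents the inclusion $uk[u] \rightarrow k[u]$, so its
cone is a semi-free resolution of $k$.  As $P$ is compact over $B$, it
follows that $k$ is compact over $B'$.  It also follows that, up to
suspension, $\RHom_{B'}(k,B')$ is the cone of
\[
  \Psi : \Hom_B(P,B') \rightarrow \Hom_B(P',B'), \;\;\;
  g \mapsto \operatorname{mult} \circ (1 \otimes g) \circ \psi.
\]

Now $\Psi$ sends $\Hom_B(P,B'_n)$ into $\Hom_B(P',B'_{n+1})$.  For $n
\geq 0$, the induced map of subquotients is the quasi-isomorphism
\[
  \Hom_B(P,G_n) \cong \Hom_B(G_1 \otimes_B P,G_{n+1})
  \stackrel{\overline{\psi}^{\,*}}{\longrightarrow} \Hom_B(P',G_{n+1}).
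\]
By induction, $\Hom_B(P,B'_n) \rightarrow \Hom_B(P',B'_{n+1}/B)$ is a
quasi-isomorphism for each $n$.  Since $P$ is compact we can pass to
the colimit, so $\Psi$ becomes a quasi-isomorphism when followed by the
projection onto $\Hom_B(P',B'/B)$.  The cone of $\Psi$ is therefore
quasi-isomorphic to $\Hom_B(P',B)$, whose cohomology is
one-dimensional.
\end{proof}

\section{A Frobenius algebra and an operator on its cochains}
\label{sec:E}

\begin{Setup}
\label{set:E}
From now on, $E$ is the algebra in Theorem A.  It is graded by {\em
weight}, with $\wt x = \wt y = 1$ and $\wt \eps = 2$.  The relations
give
\begin{equation}
\label{equ:normal}
  \eps e = i^{\wt e}\, e \eps
\end{equation}
for each homogeneous $e \in E$.  Taking $e = \eps$ yields $\eps^2 =
-\eps^2$, so $\eps^2 = 0$.
\end{Setup}

\begin{Lemma}
\label{lem:basis}
The monomials $x^ay^b\eps^c$ with $0 \leq a,b \leq 3$ and $0 \leq c
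\leq 1$ form a basis of $E$, and $E$ is a local Frobenius algebra.
\end{Lemma}

\begin{proof}
Regard $x < y < \eps$ as three letters and order words first by length,
then lexicographically.  The algebra $E$ is presented by the reductions
\[
  yx \mapsto xy + \eps, \;\;\;
  \eps x \mapsto i x \eps, \;\;\;
  \eps y \mapsto i y \eps, \;\;\;
  x^4,\, y^4,\, \eps^2 \mapsto 0.
\]
Three ambiguities involve the first reduction.  Both reductions of
$\eps yx$ lead to $-xy\eps$.  Moving $y$ to the right in $yx^4$ leads
to $(1+i+i^2+i^3)x^3\eps = 0$, and $y^4x$ is similar.  All other
ambiguities plainly reduce to $0$ in both ways.  The Diamond Lemma
\cite{Bergman} gives the basis.

The algebra is local because it is finite dimensional and connected
graded.  By \eqref{equ:normal} and the basis, an element annihilated by
$\eps$ lies in $E\eps$.  This ideal is free of rank one over $E/E\eps =
k[x,y]/(x^4,y^4)$, which has one-dimensional socle.  Hence $E$ has
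one-dimensional socle, so it is Frobenius.
\end{proof}

\begin{Definition}
\label{def:iota}
Set $T = \cC(E)$.  It is the free algebra on the basis of $E_+^{\vee}$
dual to the monomials of positive weight.  The generators dual to $x$,
$y$, $\eps$ are denoted by $\xi_1$, $\xi_2$, $z$.  Give each generator
the weight of the monomial to which it is dual.  This defines a second
grading of $T$ which is preserved by $d$.

Let $\sigma$ be the algebra automorphism of $T$ given on homogeneous
elements by
\[
  \sigma(\varphi) = (-1)^{|\varphi|}\, i^{\wt \varphi}\, \varphi.
\]
Since $T$ is free, there is a unique linear map $\iota : T \rightarrow
T$ with
\begin{equation}
\label{equ:iota}
  \iota(\varphi) = \varphi(\eps) \mbox{ for } \varphi \in T^1, \;\;\;\;
  \iota(\varphi\psi) = \iota(\varphi)\psi + \sigma(\varphi)\iota(\psi).
\end{equation}
It lowers degree by $1$ and weight by $2$.
\end{Definition}

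\begin{Lemma}
\label{lem:iota}
We have
\[
  \sigma d = -d\sigma, \;\;\;
  \sigma\iota = \iota\sigma, \;\;\;
  \iota d = -d\iota, \;\;\;
  \iota(z^n) = nz^{n-1}.
\]
\end{Lemma}

\begin{proof}
The first equation is clear.  The second holds because $(-1)i^2 = 1$.
For the same reason $\sigma(z) = z$, and this gives the fourth.

Set $\kappa = \iota d + d\iota$.  Expanding with \eqref{equ:iota} and
using $\sigma d = -d\sigma$, we find
\[
  \kappa(\varphi\psi)
  = \kappa(\varphi)\psi + (-1)^{|\varphi|}\sigma(\varphi)\kappa(\psi).
\]
So it is enough to show that $\kappa$ vanishes on $T^1$.  For $\varphi
\in T^1$ we have $d\iota\varphi = 0$, while for homogeneous $e \in E_+$
\[
  (\iota d\varphi)(e)
  = (d\varphi)(\eps,e) - i^{\wt e}(d\varphi)(e,\eps)
  = -\varphi( \eps e - i^{\wt e} e\eps ).
\]
This is zero by \eqref{equ:normal}.
\end{proof}

\section{The cohomology of $T$}
\label{sec:cohomology}

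\begin{Remark}
\label{rmk:height}
Give a generator of $T$ {\em height} $1$ if it is dual to a monomial
containing $\eps$, and height $0$ otherwise.  This is a third grading
of the algebra $T$, and $\iota$ lowers it by $1$.  Consider
\[
  \gr E = k\langle x,y,\eps \rangle /
  (\, x^4,\; y^4,\; \eps^2,\; yx - xy,\; \eps x - ix\eps,\;
  \eps y - iy\eps \,).
\]
The product of two basis monomials in $E$ differs from their product in
$\gr E$ only if neither contains $\eps$, and then the difference lies
in $E\eps$.  Hence
\[
  d = d_0 + d_1,
\]
where $d_0$ preserves height, $d_1$ lowers it by $1$, and $(T,d_0) =
\cC(\gr E)$.  By Lemma \ref{lem:iota}, $\iota$ anticommutes with each
of $d_0$ and $d_1$.

The part of height $0$ is the DG subalgebra $C =
\cC(k[x,y]/(x^4,y^4))$, on which $d_1$ and $\iota$ vanish.  As for any
complete intersection of this form, $\H(C)$ is the tensor product of
the exterior algebra on $\xi_1,\xi_2$ and a polynomial ring
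\[
  W = k[w_1,w_2], \;\;\; |w_j| = 2, \;\;\; \wt w_j = 4.
\]

The algebra $\gr E$ is a tensor product of $k[x,y]/(x^4,y^4)$ and
$k[\eps]/(\eps^2)$, twisted by a bicharacter.  The Ext algebra of such
a product is a twisted tensor product of the two Ext algebras by
\cite[thm.\ 3.7]{BO}, so $\H(T,d_0)$ has Hilbert series
$h_{\H(C)}/(1-t)$.  Note that $d_0z = 0$, and that
\begin{equation}
\label{equ:iota_on_E1}
  \iota(cz^n) = n\,\sigma(c)z^{n-1} \mbox{ for } c \in \H(C).
\end{equation}
Applying powers of $\iota$ shows that the $z^n$ are linearly
independent over $\H(C)$.  Counting dimensions, we get
\begin{equation}
\label{equ:E1}
  \H(T,d_0) = \bigoplus_{n \geq 0} \H(C)z^n.
\end{equation}
\end{Remark}

The increasing filtration by height is finite in each degree.  So it
gives a convergent spectral sequence with first page \eqref{equ:E1},
and a multiplicative filtration $F_0 \subseteq F_1 \subseteq \cdots$ of
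$\H(T)$.

\begin{Proposition}
\label{pro:HT}
The part of $\H(T)$ of even weight is $W$.  Let $N$ be the part of odd
weight.
\begin{enumerate}

  \item  For each $n \geq 0$, the $n$'th filtration quotient of $N$ is
  $W\xi_1z^n \oplus W\xi_2z^n$.  In particular,
  \[
    h_W = \frac{1}{(1-t^2)^2}, \;\;\;
    h_N = \frac{2t}{(1-t)(1-t^2)^2}.
  \]

  \item  $N$ is an ideal with $N^2 = 0$.

\smallskip

  \item  $\iota(W) = 0$ and $\iota(N) = N$.

\end{enumerate}
\end{Proposition}

\begin{proof}
We compute $d_1$ on the first page.  The class $d_1(z^n)$ has height
$n-1$, degree $n+1$, and weight $2n$.  By \eqref{equ:E1} this forces
\[
  d_1(z^n) = \gamma_n\, \xi_1\xi_2z^{n-1}
\]
for a scalar $\gamma_n$.  The relation $yx = xy + \eps$ gives $dz =
-\xi_2\xi_1$, so $\gamma_1 \neq 0$.  Now apply $\iota$.  Since $\iota
d_1 = -d_1\iota$ and $\sigma(\xi_1\xi_2) = -\xi_1\xi_2$, Equation
\eqref{equ:iota_on_E1} gives $(n-1)\gamma_n = n\gamma_{n-1}$ for $n
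\geq 2$.  Hence $\gamma_n = n\gamma_1 \neq 0$ for each $n \geq 1$.

Up to sign, $d_1$ is left-$\H(C)$-linear.  So it maps $Wz^n$
bijectively onto $W\xi_1\xi_2z^{n-1}$ for $n \geq 1$.  It vanishes on
$W\xi_jz^n$ because $\xi_j\xi_1\xi_2 = 0$ in $\H(C)$.  The second page
is therefore
\[
  W \,\oplus\, \bigoplus_{n \geq 0} ( W\xi_1z^n \oplus W\xi_2z^n ).
\]
A homogeneous class $c$ in the first summand has $\wt c = 2|c|$, and
one in the remaining summands has $\wt c = 2|c| - 1$.  Thus the weight
of a non-zero class determines its degree.  The higher differentials
preserve weight and raise degree, so they vanish.  This proves the
first statement and (i).

A product $c$ of two homogeneous elements of $N$ has $\wt c = 2|c| -
2$, so $c = 0$.  This proves (ii).

Finally, $\iota$ preserves the parity of the weight.  It vanishes on
$W$, which is concentrated in even degrees.  By \eqref{equ:iota_on_E1}
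it maps each filtration quotient of $N$ onto the preceding one, and
(iii) follows.
\end{proof}

We can now prove Theorem A.

\begin{Theorem}
\label{thm:A}
The DG algebra $T$ is regular and Koszul, and
\[
  h_{\H(T)} = \frac{1}{(1-t)^2(1-t^2)}.
\]
The algebra $\H(T)$ is not finitely generated, and its ideal $N$ is not
finitely generated as a left ideal or as a right ideal.
\end{Theorem}

\begin{proof}
Lemmas \ref{lem:Frobenius} and \ref{lem:basis} give the first claim.
The Hilbert series is the sum of the two series in Proposition
\ref{pro:HT}(i).

Any finite subset of $N$ is contained in some $F_n$.  Since $W
\subseteq F_0$ and $N^2 = 0$, the subalgebra generated by this subset
and $W$ is still contained in $F_n$.  So is the two-sided ideal
generated by the subset.  But $N$ is contained in no $F_n$, by
Proposition \ref{pro:HT}(i).
\end{proof}

\section{DG algebras from derivations}
\label{sec:derivations}

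\begin{Setup}
\label{set:R}
In this section, $R$ is a connected graded algebra which is finite
dimensional in each degree.  It has a derivation $\delta$ of degree
$-1$, so $\delta(rs) = \delta(r)s + r\delta(s)$.  We write $K = \Ker
\delta$.
\end{Setup}

The following construction takes derived invariants for the joint
action of $\iota$ and $\delta$.

\begin{Definition}
\label{def:A}
Let $S$ be $T \otimes_k R$ with the multiplication and differential
given by
\[
  r\varphi = \sigma^{-|r|}(\varphi)\,r, \;\;\;
  d(\varphi r) = (d\varphi)r
  \;\;\; \mbox{ for } \varphi \in T, \; r \in R.
\]
This is a DG algebra because $\sigma d = -d\sigma$.  Extend $\sigma$ to
an automorphism of $S$ which fixes $R$, and set
\[
  \Delta(\varphi r) = \iota(\varphi)r + \sigma(\varphi)\delta(r).
\]
Let $A(R,\delta) = S \oplus fS$, where $f$ has degree $2$ and
\[
  f^2 = 0, \;\;\; sf = (-1)^{|s|}f\sigma(s) \;\; \mbox{ for } s \in S.
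\]
Define its differential by $d_A(s) = ds + f\Delta(s)$ and $d_A(fs) =
f\,ds$.
\end{Definition}

\begin{Lemma}
\label{lem:A_is_DG}
$A(R,\delta)$ is a DG algebra.
\end{Lemma}

\begin{proof}
Let $s = \varphi r$ and $s' = \varphi'r'$.  Since $\sigma$ commutes
with $\iota$, both sides of the equation
\begin{equation}
\label{equ:Delta}
  \Delta(ss') = \Delta(s)s' + \sigma(s)\Delta(s')
\end{equation}
expand to
\[
  \big( \iota(\varphi)\,\sigma^{-|r|}(\varphi')
  + \sigma(\varphi)\,\sigma^{-|r|}(\iota\varphi') \big)\,rr'
  + \sigma(\varphi)\,\sigma^{1-|r|}(\varphi')\,\delta(rr').
\]
As $f\sigma(s) = (-1)^{|s|}sf$, Equation \eqref{equ:Delta} gives the
Leibniz rule for $d_A$ on a product of two elements of $S$.  It holds
on the other products because $s \mapsto (-1)^{|s|}\sigma(s)$ commutes
with $d$.

Both $\iota$ and $\sigma$ anticommute with $d$, so $\Delta$ does too.
Hence $d_A^2 = 0$.
\end{proof}

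\begin{Proposition}
\label{pro:HA}
Let $A = A(R,\delta)$.  Then $K$ is a quotient algebra of $\H(A)$, and
\[
  h_{\H(A)} = \frac{1+t}{(1-t^2)^2}\,( h_K + t\,h_R ).
\]
\end{Proposition}

\begin{proof}
The connecting map of the exact sequence $0 \rightarrow fS \rightarrow
A \rightarrow S \rightarrow 0$ is induced by $\Delta$, acting on
\[
  \H(S) = (W \otimes_k R) \oplus (N \otimes_k R).
\]
It preserves the two summands.

On $W$, the map $\iota$ is zero and $\sigma$ is the identity.  So
$\Delta = 1 \otimes \delta$ on the first summand.

On the second summand $\Delta$ is surjective.  Indeed, given $c \in N$,
Proposition \ref{pro:HT}(iii) provides $c' \in N$ with $\iota(c') = c$.
Then $cr = \Delta(c'r) - \sigma(c')\delta(r)$, and we can use induction
on $|r|$.  As $\Delta$ has degree $-1$, its kernel on the second
summand has Hilbert series $(1-t)h_Nh_R$.

Writing $Q$ for the cokernel of $\delta$, we obtain
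\[
  h_{\H(A)} = h_W\,( h_K + t^2h_Q ) + (1-t)h_Nh_R.
\]
Substituting $t\,h_Q = h_K - (1-t)h_R$ and the series of Proposition
\ref{pro:HT}(i) gives the formula.

Dividing by $fS$ and $T^{\geq 1}R$ gives a morphism of DG algebras $A
\rightarrow R$, where $R$ has zero differential.  The description of
the kernel of $\Delta$ shows that the image of $\H(A)$ in $R$ is $K$.
\end{proof}

Together with Proposition \ref{pro:HA}, the next result is Theorem B.

\begin{Theorem}
\label{thm:B}
If $R$ is a polynomial ring in finitely many variables of positive
degree, then $A(R,\delta)$ is regular.
\end{Theorem}

\begin{proof}
First let $R = k$, so that $A(k,0) = T \oplus fT$.  It contains $C$ as
a DG subalgebra, since $\iota(C) = 0$.  Give $f$ height $1$.  The part
of $d_A$ which preserves height is then $d_0 + f\iota$.  By
\eqref{equ:iota_on_E1} and \eqref{equ:E1}, the map $\iota$ is
surjective on $\H(T,d_0)$ with kernel $\H(C)$.  So the cohomology of
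$d_0 + f\iota$ is $\H(C)$.  The height filtration is finite in each
degree, whence $C \rightarrow A(k,0)$ is a quasi-isomorphism.  Since
$C$ is regular by Lemma \ref{lem:Frobenius}, so is $A(k,0)$.

In general, write $R = k[u_1,\ldots,u_m]$ with $|u_1| \leq \cdots \leq
|u_m|$, and set $R_j = k[u_1,\ldots,u_j]$.  For degree reasons
$\delta(u_j) \in R_{j-1}$, so there is a chain of DG subalgebras
$A(R_j,\delta)$.  Each is free over its predecessor on the powers of
$u_j$.  The element $u_j$ commutes up to non-zero scalars with the
homogeneous elements of $T$, with $f$, and with $R_{j-1}$.  Moreover,
$d_A(u_j) = f\delta(u_j)$ belongs to $A(R_{j-1},\delta)$.  So Lemma
\ref{lem:Ore} applies at each step.
\end{proof}

\section{An application to Hilbert series}
\label{sec:series}

\begin{Setup}
\label{set:K3}
In this section, $k = \BC$.  By \cite[thm.\ 1.1]{Knutsen}, there is a
smooth quartic surface $Y \subseteq \BP^3$ containing a smooth curve
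$Z$ of degree $6$ and genus $3$, such that $Z$ and the hyperplane class
$L$ form a basis of the Picard group.  Let $F(x_0,\ldots,x_3)$ be an
equation of $Y$.
\end{Setup}

\begin{Remark}
\label{rmk:K3}
We have $(mL + nZ)^2 = 4q(m,n)$, where
\[
  q(m,n) = m^2 + 3mn + n^2 = (m + \alpha n)(m + \alpha'n)
\]
with $\alpha = (3-\sqrt{5})/2$ and $\alpha' = (3+\sqrt{5})/2$.  On a K3
surface, an irreducible curve has square at least $-2$.  Here the
square is a non-zero multiple of $4$, so it is at least $4$.  It
follows that each non-zero effective divisor is ample.

By Riemann--Roch and Kodaira vanishing, a non-zero class $mL + nZ$ is
therefore effective precisely when both $m + \alpha n$ and $m +
\alpha'n$ are positive, and then
\begin{equation}
\label{equ:RR}
  \dim_k \H^0(Y,\cO(mL + nZ)) = 2 + 2q(m,n).
\end{equation}

In particular, $3L - Z$ has square $4$ and four independent sections.
Its members are irreducible, since a sum of two non-zero effective
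divisors has square greater than $4$.  Choose distinct members $Z_1$
and $Z_2$, and cubic forms $a_1,a_2$ with $\dv a_j = Z + Z_j$ on $Y$.
\end{Remark}

\begin{Definition}
\label{def:K3_derivation}
Set $R = k[x_0,\ldots,x_3,u_1,u_2]$ with $|x_j| = 4$ and $|u_j| = 13$.
The formulae $\delta(x_j) = 0$ and $\delta(u_j) = a_j$ define a
derivation of degree $-1$.  It descends to $\overline{R} = R/(F)$, and
$\overline{K}$ denotes its kernel there.
\end{Definition}

\begin{Lemma}
\label{lem:irrational}
The series $h_{\overline{K}}$ is not rational.
\end{Lemma}

\begin{proof}
Write $\overline{R} = P[u_1,u_2]$, where $P = \bigoplus_m
\H^0(Y,\cO(mL))$ is the homogeneous coordinate ring of $Y$.  Over the
field of fractions of $P$, the kernel of $\delta$ is the polynomial
ring in $v = a_2u_1 - a_1u_2$, an element of degree $25$.

Let $c$ be a non-zero rational section of $\cO(mL)$ and let $n \geq 0$.
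Then $cv^n \in \overline{R}$ if and only if $c\,a_1^ja_2^{n-j} \in P$
for $0 \leq j \leq n$.  As $Z_1$ and $Z_2$ have no common component,
this is equivalent to $\dv c + nZ \geq 0$.  Hence
\[
  \overline{K} = \bigoplus_{n \geq 0,\; m \in \BZ}
  \H^0(Y,\cO(mL + nZ))\,v^n,
\]
and \eqref{equ:RR} gives
\[
  h_{\overline{K}} = 1 + \sum_{n \geq 0,\; m > -\alpha n}
  \big( 2 + 2q(m,n) \big)\, t^{4m + 25n}.
\]

Let $t$ tend to $1$ from below.  Then $(1-t)^4h_{\overline{K}}$ is
asymptotic to a Riemann sum for the integral of
$2q(m,n)\exp(-4m-25n)$ over the cone $n \geq 0$, $m \geq -\alpha n$.
Substituting $s = m + \alpha n$ and writing $\beta = 25 - 4\alpha = 19
+ 2\sqrt{5}$, we get
\begin{align*}
  \lim_{t \rightarrow 1^-} (1-t)^4h_{\overline{K}}
  & = \int_0^{\infty} \!\! \int_0^{\infty}
      2s(s + \sqrt{5}\,n) \exp(-4s - \beta n) \, ds \, dn \\
  & = \frac{1}{16\beta} + \frac{\sqrt{5}}{8\beta^2}
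    = \frac{19 + 4\sqrt{5}}{16\,(381 + 76\sqrt{5})}.
\end{align*}
This number is irrational because $19 \cdot 76 \neq 4 \cdot 381$.  A
rational power series with integer coefficients lies in $\BQ(t)$, so
for such a series the limit would be rational.
\end{proof}

The following is Theorem C.

\begin{Theorem}
\label{thm:C}
There is a regular DG algebra $B$ with
\[
  h_{\H(B)} = \frac{1+t}{(1-t^2)^2(1-t^{30})}\,
  ( h_{\overline{K}} + t\,h_{\overline{R}} ).
\]
The coefficients of this series grow polynomially, and the unit circle
is its natural boundary.
\end{Theorem}

\begin{proof}
The DG algebra $A = A(R,\delta)$ is regular by Theorem \ref{thm:B}.
The element $F$ is a cycle of degree $16$.  It is central because
$\sigma^4$ is the identity, and it is not a zero divisor because $A$ is
free over $R$.  Moreover, $A/FA = A(\overline{R},\delta)$.

Adjoin a variable $\eta$ of degree $15$ to obtain
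\[
  B = \bigoplus_{n \geq 0} A\eta^n, \;\;\;
  \eta a = (-1)^{|a|}a\eta, \;\;\;
  d\eta = F.
\]
No relation is imposed on the powers of $\eta$.  This is a DG algebra
since $F$ is a central cycle of even degree, and it is regular by Lemma
\ref{lem:Ore}.

We have $d(\eta^2) = F\eta - \eta F = 0$.  So $B$ is the direct sum of
the complexes $(A \oplus A\eta)\eta^{2m}$ for $m \geq 0$.  The complex
$A \oplus A\eta$ is the cone of multiplication by $F$, hence is
quasi-isomorphic to $A(\overline{R},\delta)$.  The formula now follows
from Proposition \ref{pro:HA}.

The formula implies polynomial growth, because $\overline{K} \subseteq
\overline{R}$.  Since $h_{\overline{R}}$ is rational, Lemma
\ref{lem:irrational} shows that $h_{\H(B)}$ is not.  By Carlson's
theorem \cite{Carlson}, a power series with integer coefficients which
converges in the open unit disc is either rational or has the unit
circle as a natural boundary.
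\end{proof}

\section{Examples}
\label{sec:examples}

\begin{Example}
\label{exa:Df}
The duality of \cite[thm.\ B]{J} concerns the category $\Df(A)$ of DG
modules with finitely generated cohomology.  For $A = T$, this is not
even a triangulated subcategory of $\sD(A)$.

To see this, let $M$ be the cone of the morphism $\Sigma^{-1}T
\rightarrow T$ given by right multiplication by $\xi_1$.  By
Proposition \ref{pro:HT}, the left annihilator of $\xi_1$ in $\H(T)$ is
$N$.  So a suspension of $N$ is a quotient of $\H(M)$, and $M \notin
\Df(T)$ by Theorem \ref{thm:A}.
\end{Example}

\begin{Example}
\label{exa:symmetric}
The phenomenon in Theorem A also occurs for symmetric algebras.  The
trivial extension $\Lambda = E \ltimes E^{\vee}$ is local and symmetric
of dimension $64$.  It has $E$ as a retract, so $\Ext^*_{\Lambda}(k,k)$
maps onto $\Ext^*_E(k,k)$.  Hence it is neither noetherian nor finitely
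generated.

On the other hand, $\Lambda$ is free of rank $2$ over $E$.  So $\Lambda
\otimes_E k$ has length $2$, and its Betti numbers over $\Lambda$ are
those of $k$ over $E$.  The long exact sequence gives
\[
  \dim_k \Ext^n_{\Lambda}(k,k)
  \leq \dim_k \Ext^{n-1}_{\Lambda}(k,k) + \dim_k \Ext^n_E(k,k),
\]
so $\Ext^*_{\Lambda}(k,k)$ has at most cubic growth.
\end{Example}

\begin{Example}
\label{exa:Hilbert14}
Let $R = k[a,b,c,e,g]$, with the variables in degrees $1$, $4$, $5$,
$6$, $3$.  The derivation
\[
  \delta = a^3\frac{\partial}{\partial b} + b\frac{\partial}{\partial c}
  + c\frac{\partial}{\partial e} + a^2\frac{\partial}{\partial g}
\]
has degree $-1$.  Daigle and Freudenburg \cite{DF} proved that its
kernel is not finitely generated.  By Theorem B, the DG algebra
$A(R,\delta)$ is regular, and its cohomology has polynomial growth and
maps onto a commutative domain which is not finitely generated.
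\end{Example}

\begin{Remark}
\label{rmk:limits}
The method has two limitations.  It needs characteristic $0$, since the
scalars $\gamma_n = n\gamma_1$ in Proposition \ref{pro:HT} must be
non-zero.  It also needs $\xi_1^2 = \xi_2^2 = 0$ in cohomology, which
comes from the non-quadratic relations $x^4 = y^4 = 0$.

If Theorem A could be achieved with a Frobenius algebra which is Koszul
in the classical sense, then its Ext algebra would be a counterexample
to the conjecture of \cite{ATV} itself.  We do not know whether such an
algebra exists.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Anick}  D.\ J.\ Anick, {\it A counterexample to a conjecture
of Serre}, Ann.\ of Math.\ (2) {\bf 115} (1982), 1--33.

\bibitem{AS}  M.\ Artin and W.\ F.\ Schelter, {\it Graded algebras of
global dimension $3$}, Adv.\ Math.\ {\bf 66} (1987), 171--216.

\bibitem{ATV}  M.\ Artin, J.\ Tate, and M.\ Van den Bergh, {\it Modules
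over regular algebras of dimension $3$}, Invent.\ Math.\ {\bf 106}
(1991), 335--388.

\bibitem{BO}  P.\ A.\ Bergh and S.\ Oppermann, {\it Cohomology of
twisted tensor products}, J.\ Algebra {\bf 320} (2008), 3327--3338.

\bibitem{Bergman}  G.\ M.\ Bergman, {\it The diamond lemma for ring
theory}, Adv.\ Math.\ {\bf 29} (1978), 178--218.

\bibitem{Carlson}  F.\ Carlson, {\it \"Uber Potenzreihen mit
ganzzahligen Koeffizienten}, Math.\ Z.\ {\bf 9} (1921), 1--13.

\bibitem{Cutkosky}  S.\ D.\ Cutkosky, {\it Irrational asymptotic
behaviour of Castelnuovo--Mumford regularity}, J.\ Reine Angew.\ Math.\
{\bf 522} (2000), 93--103.

\bibitem{DF}  D.\ Daigle and G.\ Freudenburg, {\it A counterexample to
Hilbert's fourteenth problem in dimension $5$}, J.\ Algebra {\bf 221}
(1999), 528--535.

\bibitem{FHT}  Y.\ F\'elix, S.\ Halperin, and J.-C.\ Thomas, {\it
Elliptic Hopf algebras}, J.\ London Math.\ Soc.\ (2) {\bf 43} (1991),
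545--555.

\bibitem{GHS}  J.\ P.\ C.\ Greenlees, K.\ Hess, and S.\ Shamir, {\it
Complete intersections in rational homotopy theory}, J.\ Pure Appl.\
Algebra {\bf 217} (2013), 636--663.

\bibitem{Gulliksen}  T.\ H.\ Gulliksen, {\it On the deviations of a
local ring}, Math.\ Scand.\ {\bf 47} (1980), 5--20.

\bibitem{HW}  J.-W.\ He and Q.-S.\ Wu, {\it Koszul differential graded
algebras and BGG correspondence}, J.\ Algebra {\bf 320} (2008),
2934--2962.

\bibitem{J}  P.\ J\o rgensen, {\it Duality for cochain DG algebras},
arXiv preprint (2010).

\bibitem{KKZ}  E.\ Kirkman, J.\ Kuzmanovich, and J.\ J.\ Zhang, {\it
Noncommutative complete intersections}, J.\ Algebra {\bf 429} (2015),
253--286.

\bibitem{Knutsen}  A.\ L.\ Knutsen, {\it Smooth curves on projective K3
surfaces}, Math.\ Scand.\ {\bf 90} (2002), 215--231.

\bibitem{LPWZ}  D.-M.\ Lu, J.\ H.\ Palmieri, Q.-S.\ Wu, and J.\ J.\
Zhang, {\it Koszul equivalences in $A_{\infty}$ settings}, New York J.\
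Math.\ {\bf 14} (2008), 325--378.

\bibitem{Rees}  D.\ Rees, {\it On a problem of Zariski}, Illinois J.\
Math.\ {\bf 2} (1958), 145--149.

\bibitem{Rogalski}  D.\ Rogalski, {\it Artin--Schelter regular
algebras}, Contemp.\ Math.\ {\bf 801} (2024); arXiv:2307.03174.

\bibitem{Winkelmann}  J.\ Winkelmann, {\it Invariant rings and
quasiaffine quotients}, Math.\ Z.\ {\bf 244} (2003), 163--174.

\bibitem{Zhang}  J.\ J.\ Zhang, {\it Non-Noetherian regular rings of
dimension $2$}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 126} (1998),
1645--1653.

\end{thebibliography}

\end{document}
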